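\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\begin{document}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{5ex}
\begin{center}
{\LARGE \bf Renormalization scheme dependence in $\tau$-lepton decay:
does it measure the error?}\\[0.8in]
{\bf Abstract}\\
\end{center}
\begin{quotation}
The renormalization scheme dependence of the $\tau$ semileptonic decay
rate and of similar quantities is examined at arbitrary order, with all
scheme parameters free. For a series dominated by one renormalon, the
truncation error at high orders below the smallest term is shown to be
a universal function of only two scheme parameters. The difference
between the effective charge and $\MS$ predictions, proposed by Ch\'yla
as a measure of scheme dependence, then equals the true error up to an
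explicit factor. When the renormalization group equation is truncated
in its integrated form, the principle of minimal sensitivity is moreover
solved in closed form at every order. The stationary scheme is unique
and obeys the same error law. It does not induce convergence, and at
fourth order it cannot reproduce the measured $\tau$ decay rate.
\end{quotation}
\newpage

In \cite{Chyla} J. Ch\'yla answered the criticism \cite{Raczka} that
the quantity $r_\tau$ in
\begin{equation}
R_{\tau}=\frac{\Gamma(\tau^-\to\nu_{\tau}+{\rm hadrons})}
{\Gamma(\tau^-\to\nu_{\tau}{\rm e}^-\overline{\nu}_{e})}
\simeq 3\,(1+r_{\tau})
\end{equation}
depends too strongly on the renormalization scheme (RS) to be useful for
measuring $\Lambda_{\MS}$. Working at the next-to-leading order (NLO),
with the two-loop coefficient of the $\beta$-function set to zero, he
relied on two observations:
\begin{enumerate}
\item exactly one RS is distinguished, the stationary point selected by
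the principle of minimal sensitivity (PMS) \cite{PMS}, which in this
approximation is also the effective charge scheme (ECH) \cite{Grunberg};
\item the RS dependence has the same shape for all physical quantities.
\end{enumerate}
On this basis he advocated
\begin{equation}
\Delta=r({\rm PMS/ECH})-r(\MS)
\label{Delta}
\end{equation}
as a universal measure of the theoretical error, while granting that
the definition is a matter of choice.

Other measures have been proposed since. R\c{a}czka \cite{Raczka2}
restricted the schemes by limiting the cancellations in the RS
invariants, and stressed that no theorem ties the resulting spread to
the true value. Mason and Gracey \cite{MG} use the envelope of several
schemes, and Bayesian estimates \cite{CH} rest on a prior for the
unknown coefficients. As for the PMS, Stevenson \cite{S13} has expressed
the optimal expansion coefficients at any order through the optimal
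couplant and $\beta$-function, which must then be found by iteration.
High orders have been explored in the Banks--Zaks limit \cite{S16},
largely within the approximation of \cite{PWMR}. For divergent series it
is known how the normalization of a renormalon and the size of the
smallest term depend on the RS \cite{BZ,Beneke}. It is also known that,
with one-loop running, optimizing the scale alone can turn a divergent
series into a convergent sequence \cite{S84,AV}. That the full
optimization produces such an ``induced convergence'' is put forward
in \cite{S13} as a possibility.

The aim of this note is to extend both observations to all orders,
keeping the two-loop coefficient, and to find how (\ref{Delta}) is
related to the {\it actual} error. The first observation becomes an
exact solution of the PMS, for one of the two customary ways of
truncating the renormalization group equation. The second becomes an
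asymptotic formula for the error in a general RS. It holds for both
truncations, under large-order assumptions stated below.

I consider, in massless QCD, a quantity $r(Q)$ with the formal expansion
\begin{equation}
P(a)=a\,(1+w(a)),\qquad w(a)=r_1a+r_2a^2+\cdots,
\end{equation}
in the couplant $a=\alpha_s/\pi$, which obeys
\begin{equation}
\frac{\dd a}{\dd\ln\mu}=-b\,a^2B(a),\qquad
B(a)=1+ca+c_2a^2+\cdots .
\label{rg}
\end{equation}
Put $E=1/B=\sum_m e_ma^m$, so that $e_1=-c$, and $c_1=c$. The symbol
$[x^n]$ extracts the coefficient of $x^n$, and $T_n$ deletes all powers
above $x^n$. With a suitable RS-independent normalization of $\Lambda$,
integration of (\ref{rg}) gives for the invariant
$\rho=b\ln(\mu/\Lambda)-r_1$ of \cite{PMS}
\begin{equation}
\rho=K(a)\equiv\frac1a+c\ln a-r_1+\sum_{n\ge1}\kappa_na^n,
\qquad \kappa_n=-\frac{e_{n+1}}{n}.
\label{K}
\end{equation}
Thus $E=-a^2K'$. In the ECH, where $w=0$, the series $K$ will be called
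\begin{equation}
t(r)=\frac1r+c\ln r+\sum_{n\ge1}t_nr^n .
\end{equation}
The $t_n$ are RS invariants, equivalent to the coefficients $\rho_n$ of
the ECH $\beta$-function:
\begin{equation}
F(y)\equiv-y^2t'(y)=1-cy-\sum_{n\ge1}nt_ny^{n+1}
=\frac{1}{1+cy+\rho_2y^2+\cdots}.
\label{F}
\end{equation}
Since neither $r$ nor $\rho$ depends on the RS, all the consistency
conditions of perturbation theory are contained in one identity of
formal series,
\begin{equation}
K(x)=t(P(x))=\frac{1}{x(1+w)}+c\ln x+c\ln(1+w)
+\sum_{j\ge1}t_jx^j(1+w)^j .
\label{master}
\end{equation}
It shows that $\kappa_n+r_{n+1}$ is a polynomial in $r_1,\dots,r_n$.
The usual labels $\ln(\mu/\Lambda),c_2,\dots,c_k$ of an RS at N$^k$LO
can therefore be exchanged for $r_1,\dots,r_k$, which range over all of
$\mathbb R^k$. This extends the labelling by $r_1$ used in \cite{Chyla}.

The N$^k$LO prediction is $r^{(k)}=P_k(a)$, with $P_k=T_{k+1}P$. To
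determine $a$ one may keep $E_k=T_kE$ or $B_k=T_kB$, which gives two
conventions:
\begin{align}
\mbox{I:}\quad&\rho=K_k(a)\equiv(T_{k-1}K)(a),
\label{I}\\
\mbox{II:}\quad&\rho=\widetilde K_k(a)\equiv\frac1a+c\ln a-r_1
-\int_0^a\Big(\frac1{B_k(x)}-1+cx\Big)\frac{\dd x}{x^2}.
\label{II}
\end{align}
Convention I is the familiar explicit formula for $\Lambda$, for
instance eq.~(4) of \cite{RunDec}. Convention II is that of
\cite{PMS,S13}. They use the same input and have the same formal
accuracy. For $k=1$ and $c=0$ both reduce to the formula
$r^{(1)}=(2r_1+\rho)/(r_1+\rho)^2$ of \cite{Chyla}.

Let me begin with the stationary points in convention I. In order not to
lose any of them, consider the whole set $\mathcal M$ of points
$(a,r_1,\dots,r_k)$ with $a>0$ which satisfy (\ref{I}) at a given $\rho$.
As $r_k$ enters $K_k(a)$ only through the term $-r_ka^{k-1}$, the
variables $a,r_1,\dots,r_{k-1}$ are global coordinates on $\mathcal M$.
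Wherever $K_k'(a)\ne0$ the labels $r_1,\dots,r_k$ are local coordinates
too, so that stationarity on $\mathcal M$ has its usual meaning.
\begin{description}
\item[i/] {\it In convention I, for every $k\ge1$ and all real values of
$c$, $\rho$ and $t_n$, a point of $\mathcal M$ is a stationary point of
$r^{(k)}$ if and only if}
\begin{equation}
r_m=\bar r_m\equiv\frac{1}{m+1}\,[y^m]\,F(y)^{(m+1)/2},
\qquad m=1,\dots,k.
\label{rbar}
\end{equation}
{\it The stationary RS is thus unique, and its coefficients depend
neither on the order nor on $Q$.}
\end{description}
To prove this, note that on $\mathcal M$ the prediction equals
\begin{equation}
\Phi(a,r_1,\dots,r_k)=P_k(a)+a^2\big(K_k(a)-\rho\big).
\end{equation}
Define the numbers $d_i$ by
\begin{equation}
1+\sum_{i\ge1}d_ix^i=-x^2t'(P(x))=\frac{E(x)}{P'(x)}
=\frac{x^2F(P(x))}{P(x)^2}.
\label{d}
\end{equation}
From $\partial P/\partial r_j=x^{j+1}$ and
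$\partial K/\partial r_j=x^{j+1}t'(P)$ we obtain
\begin{equation}
\frac{\partial\Phi}{\partial r_j}=-a^{j+1}\sum_{i=1}^{k-j}d_ia^i,
\qquad
\frac{\partial\Phi}{\partial a}=P_k'(a)-E_k(a)+2a\big(K_k(a)-\rho\big).
\label{grad}
\end{equation}
For $j=k$ the sum is empty. Hence $\Phi$ does not contain $r_k$, and it
is just $r^{(k)}$ written in the global coordinates. Taken in the order
$j=k-1,\dots,1$, the equations $\partial\Phi/\partial r_j=0$ are
equivalent to $d_1=\dots=d_{k-1}=0$. (A similar triangular elimination
occurs in the optimization of factorized quantities \cite{S19}.) When
they hold, $E_k-P_k'=d_kx^k$, and the remaining equation on $\mathcal M$
reads $d_ka^k=0$. By (\ref{d}), stationarity is therefore equivalent to
$P=x\sqrt{F(P)}+O(x^{k+2})$. Lagrange's inversion formula turns this
into (\ref{rbar}), which proves i/.

The condition $-a^2t'(r)=1$ has a simple meaning: $a^2=-\dd r/\dd\rho$.
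The optimal couplant of a quantity is the {\bf effective charge of its
derivative} with respect to $\ln Q$. The coincidence of PMS and ECH in
\cite{Chyla} is the special case $F=1$. Since $e_m=(m+1)\bar r_m$ in
this RS, only one equation is left to solve,
\begin{equation}
\rho=\frac1a+c\ln a+\frac c2-\sum_{m=2}^k\frac{m+1}{m-1}\,
\bar r_ma^{m-1}.
\label{abar}
\end{equation}
The derivative of the right-hand side is $-P_k'(a)/a^2$. On the
asymptotically free branch, which extends from $a=0$ to the first
positive zero of $P_k'$, there is consequently at most one root, and
for large $\rho$ exactly one. The first coefficients are
\begin{equation}
\bar r_1=-\frac c2,\qquad
\bar r_2=-\frac{\rho_2}{2}+\frac{5c^2}{8},\qquad
\bar r_3=-\frac{\rho_3}{2}+\frac{3c\rho_2}{2}-c^3 .
\end{equation}

Because i/ accounts for all stationary points, it gives a definite
answer for the $\tau$ decay rate. For three flavours and
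$\mu=m_\tau$ the $\MS$ values are $r_1=5.2023$, $r_2=26.366$,
$r_3=127.08$ \cite{BCK} and $c=16/9$, $c_2=4.4711$, $c_3=20.990$
\cite{RunDec}. The invariants are \cite{S13}
\begin{align*}
\rho_2&=c_2+r_2-cr_1-r_1^2=-5.48,\\
\rho_3&=c_3+2r_3-2c_2r_1-6r_1r_2+cr_1^2+4r_1^3=16.9,
\end{align*}
so that at N$^3$LO
\begin{equation}
r_\tau^{(3)}({\rm PMS})=a-0.889\,a^2+4.71\,a^3-28.7\,a^4 .
\label{tau}
\end{equation}
This polynomial is concave, and its maximum, near $a=0.226$, is $0.16$.
The data require a perturbative contribution close to $0.20$
\cite{BCK,BJ}. The first two terms of (\ref{tau}), or the first three,
do reach that value, but at N$^3$LO no stationary point in convention I
does, {\it whatever the value of $\Lambda$}. The failure is one of the
optimized approximant and not of QCD. In the same convention the ECH
reaches $0.20$ without difficulty, as $T_3F>0$ on $[0,0.2]$. At the
$\tau$ mass the two prescriptions cannot be taken as interchangeable.

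So far nothing has been said about the true value of $r$. No relation
between (\ref{Delta}) and the error can follow from the calculated
coefficients alone, since $r^{(k)}$ is independent of $t_k$ in every RS.
I shall make two assumptions, which express the usual picture of a
series dominated by one renormalon \cite{Beneke}:
\begin{description}
\item[(A)] $t_{n+1}/t_n=An\,(1+o(1))$ as $n\to\infty$, with $A$ real and
nonzero.
\item[(B)] The true value $r$ is positive and tends to zero as
$\rho\to\infty$. For each $\epsilon>0$ there are $C$ and $\rho_0$ such
that, for all $n\ge1$ and $\rho>\rho_0$,
\[
|\rho-(T_{n-1}t)(r)|\le C\,n!\,\big((|A|+\epsilon)\,r\big)^n .
\]
\end{description}
A simple example is
$\rho=1/r+c\ln r+\int_0^\infty\ee^{-u/r}(1-Au)^{-1}\dd u$ with $A<0$.
For $r_\tau$ the leading renormalon is expected to be the ultraviolet
one, with $A=-b/2$. Neither its normalization nor its exponent will be
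needed. Since $n!\,z^n\ge\ee^{-1/z}$ for $z>0$, assumption (B) tolerates
power corrections of order $\rho^p\ee^{-\rho/|A|}$, which for $A=-b/2$
means $\Lambda^2/Q^2$ up to logarithms.

Put $\omega_n=\max(1,|t_n|)$, fix any $M>0$, and call an RS {\it
admissible} at N$^k$LO if
\begin{equation}
|r_n|\le M\omega_n,\qquad n=1,\dots,k .
\label{adm}
\end{equation}
The RS may change with $k$ and with $Q$, and its coefficients may grow
factorially. It was objected in \cite{Chyla} that any restriction of the
schemes needs a new criterion at each order. Here one constant serves for
all orders, and it does not appear in the following formula.
\begin{description}
\item[ii/] {\it Assume (A) and (B), fix $0<q<1$, and put
$\lambda=k/\rho$. Let $a$ be the smallest positive root of (\ref{I}) or
(\ref{II}). For $0<|A|\lambda\le q$ and large $k$ this root exists in
every admissible RS, and}
\begin{equation}
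r-r^{(k)}=t_k\,r^{k+2}\,\ee^{-\lambda r_1}
\left[\frac{\ee^{r_1/A}}{1-A\lambda}
+(2r_1\pm c)\,\frac{r_k}{t_k}+o(1)\right].
\label{law}
\end{equation}
{\it The upper sign refers to convention I and the lower to II. The term
$o(1)$ tends to zero as $k\to\infty$, uniformly in $\rho$ and in the RS.}
\item[iii/] {\it Assume (A), and fix any real $\rho$. In convention I
and for large $k$, a stationary point exists if and only if $At_k<0$.
All stationary points satisfy}
\begin{equation}
a=\frac{\ee}{|A|k}\,(1+o(1)),\qquad
r^{(k)}=\frac{2\,\ee}{|A|k}\,(1+o(1)).
\label{zero}
\end{equation}
\end{description}
The smallest term of the series occurs at $|A|\lambda\simeq1$, so ii/
concerns the orders at which the terms still decrease. There, only the
first and the last of the $k$ scheme parameters matter. The factor
$\ee^{r_1/A}$ is the known scheme dependence of the renormalon
normalization \cite{BZ,Beneke}. Formula (\ref{law}) gives the error
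itself, includes the truncation of a divergent $\beta$-function, and
holds uniformly over all the scheme parameters. Statement iii/ concerns
orders far beyond the smallest term. The optimal couplant does shrink
like $1/k$, as in \cite{S84}, but the predictions tend to zero at every
energy. In convention I there is {\bf no induced convergence} to the
true value, whichever stationary points are chosen.

The proofs need some estimates of coefficients. These are of the kind
developed for fixed series by Bender and Richmond \cite{Bender} and by
Borinsky \cite{Borinsky}. As uniformity in $w$ is essential here, I
derive them. Let $w$ be any series satisfying (\ref{adm}) for all $n$.
The letter $C$ stands for constants independent of $w$, which may change
from line to line.

From (A) and $n!/(n-l)!\ge(n/\ee)^l$ we have
\begin{equation}
\omega_n^{1/n}\sim\frac{|A|n}{\ee},\qquad
\omega_{n-l}\le\Big(\frac Cn\Big)^l\omega_n\quad(0\le l<n).
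\label{om}
\end{equation}
For fixed $0<\theta<1$ it follows that
\begin{equation}
\sum_{n=1}^N\omega_n\Big(\frac{\theta\,\ee}{|A|N}\Big)^n\to0
\qquad(N\to\infty),
\label{small}
\end{equation}
because each term tends to zero and, for large $N$, is at most
$((1+\theta)/2)^n$. Next write $\omega_n=n!\,|A|^n\ell_n$, where
$\ell_{n+1}/\ell_n\to1$. For large $n$ and $J\le i\le n/2$ we have
$\ell_i\ell_{n-i}/\ell_n\le C(3/2)^i$ and
$\binom ni\ge(n/i)^i\ge(n/i)^J2^{i-J}$. Summing over $i$ gives
\begin{equation}
\sum_{i=J}^{n-J}\omega_i\omega_{n-i}\le Cn^{-J}\omega_n
\le C\omega_{n-J},\qquad J=1,2 .
\label{conv}
\end{equation}
Induction on $p$, using $J=1$, and then (\ref{om}) yield
\begin{equation}
\big|[x^n]w^p\big|\le C^p\omega_{n-p+1}\le C^pn^{1-p}\omega_n,
\qquad1\le p\le n .
\label{pow}
\end{equation}
For $\psi=w-r_1x$ the same induction, started with $J=2$, gives
$|[x^n]\psi^j|\le C^j\omega_{n-j}$ for $j\ge2$. Expanding
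$(r_1x+\psi)^p$ we find, for fixed $p$ and $n>p$,
\begin{equation}
[x^n]w^p=p\,r_1^{p-1}r_{n-p+1}+O(\omega_{n-p}).
\label{pow2}
\end{equation}
If $f$ is analytic at zero, (\ref{pow}) disposes of the powers $p\ge3$
in $f(w)$, and so
\begin{equation}
[x^n]f(w)=f'(0)\,r_n+f''(0)\,r_1r_{n-1}+O(\omega_{n-2}).
\label{fw}
\end{equation}

The coefficient of $x^n$ in the last sum of (\ref{master}) is
$t_n+\sum_{p\ge1}X_p$, where
\[
X_p=\sum_{j=p}^{n-p}\binom jp\,t_j\,[x^{n-j}]w^p .
\]
By (\ref{pow}), (\ref{conv}) and (\ref{om}),
$|X_p|\le C^pn^p\omega_{n-p}/p!\le C^p\omega_n/p!$. The limit
$n\to\infty$ may thus be taken term by term, uniformly in $w$. At fixed
$p$ the term $j=n-p$ equals
$\binom{n-p}{p}t_{n-p}r_1^p=t_n[(r_1/A)^p/p!+o(1)]$. The terms with
$2\le j<n-p$ add up to $O(n^p\omega_{n-p-1})=O(\omega_n/n)$, by
(\ref{conv}) with $J=2$. The term $j=1$ occurs only for $p=1$ and is
$O(\omega_{n-1})$. Applying (\ref{fw}) to the rest of (\ref{master}),
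we arrive at
\begin{equation}
\kappa_n=-r_{n+1}+(2r_1+c)\,r_n+t_n\ee^{r_1/A}+o(\omega_n).
\label{kappa}
\end{equation}
In particular $e_n=-(n-1)\kappa_{n-1}=O(\omega_{n+1})$. The estimates
(\ref{om})--(\ref{fw}) hold equally for the weights $\omega_{n+1}$, so
(\ref{fw}) can be applied to $B=1/E$. The result is
\begin{equation}
e_n=nr_n+O(\omega_n),\qquad c_n=-nr_n+O(\omega_n).
\label{ec}
\end{equation}

The same method applies to (\ref{rbar}). The series $\varphi=F-1$ has
$\varphi_1=-c$ and $\varphi_m=-(t_m/A)(1+o(1))$, so it satisfies
(\ref{adm}) for some $M$. In the sum
$(m+1)\bar r_m=\sum_{p=1}^m\binom{(m+1)/2}{p}[y^m]\varphi^p$ the
binomial coefficient is at most $m^p/p!$ in modulus. By (\ref{pow}) the
$p$-th term is then bounded by $m\omega_mC^p/p!$. At fixed $p$, by
(\ref{pow2}), it equals
$\frac12m\varphi_m[(-c/2A)^{p-1}/(p-1)!+o(1)]$. Consequently
\begin{equation}
\bar r_m=-\frac{\ee^{-c/(2A)}}{2A}\,t_m\,(1+o(1)).
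\label{rbaras}
\end{equation}

I now turn to the proof of ii/. The prediction does not involve $r_n$
with $n>k$, and these will be set to zero. Choose $q<q_1<q_2<1$ and
$\delta>0$ with $(1+\delta)^2q_1<q_2$, and let
$N=\lceil q_1\rho/|A|\rceil$. Since
$\omega_{n+1}/\omega_n\le(1+\delta)|A|n+C$, for large $k$ we have
\begin{equation}
\omega_{n+1}\,x\le q_2\,\omega_n\qquad\mbox{for}\quad
1\le n\le N,\quad0<x\le x_0\equiv(1+\delta)/\rho .
\label{geo}
\end{equation}
On $(0,x_0]$ the terms of the sums below are thus bounded by decreasing
geometric sequences. In particular $E_k$ and $B_k$ are $1+O(x)$, and
$B_k'=O(1)$. Moreover $N-k\ge(1-q/q_1)N$, so for some fixed $\eta>0$
\begin{equation}
\omega_Nx^N\le\ee^{-\eta N}\omega_kx^k .
\label{gap}
\end{equation}

First compare the two conventions. We have
\[
\widetilde K_k(x)-K_k(x)=\int_0^x\frac{B_kE_k-1}{B_k}\,
\frac{\dd y}{y^2},\qquad
B_kE_k-1=\sum_{\substack{1\le i,j\le k\\ i+j>k}}c_ie_jy^{i+j}.
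\]
By (\ref{ec}) the pairs $(1,k)$ and $(k,1)$ contribute
$(2ckr_k+O(\omega_k))y^{k+1}$. For the other pairs put
$\alpha_i=\omega_{i+1}y^i$ and sum over $j$ with the help of
(\ref{geo}). Their total is at most
\[
C\Big(\alpha_2\alpha_k+\sum_{i=2}^{k-1}\alpha_i\alpha_{k+1-i}\Big)
=O(\omega_ky^{k+1}),
\]
by (\ref{conv}) and $y=O(1/k)$. Hence on $(0,x_0]$
\begin{equation}
\widetilde K_k(x)-K_k(x)=\big(2c\,r_k+O(\omega_k/k)\big)\,x^k .
\label{diff}
\end{equation}
Both functions decrease on this interval and equal $1/x+c\ln x+O(1)$
there, so both are below $\rho$ at $x_0$. Each of (\ref{I}) and
(\ref{II}) therefore has exactly one root in $(0,x_0]$, and
$a\rho\to1$. Likewise $r^{(k)}\rho\to1$, and (B) with $n=1$ gives
$r\rho\to1$.

Next evaluate the function $h=T_{N-1}t$ at the true value and at the
prediction. By (B) with $n=N$ and by (\ref{om}),
$|h(r)-\rho|\le(1+\epsilon/|A|)^N\ee^{o(N)}\omega_Na^N$. If $\epsilon$
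is small enough, (\ref{gap}) makes this $o(\omega_ka^k)$. For the
prediction, consider $g(x)=h(P_k(x))-1/x-c\ln x$ in the complex disc
$|x|\le R=\theta\ee/(|A|N)$. By (\ref{small}), $w=o(1)$ in this disc.
Thus $|P_k|\le\theta'\ee/(|A|N)$ with $\theta<\theta'<1$, and a second
use of (\ref{small}) shows that $g$, which is analytic in the disc, is
$O(N)$ on its boundary. The Taylor coefficients of $g$ below order $N$
are $-r_1,\kappa_1,\dots,\kappa_{N-1}$. For $\theta$ close to one,
$a/R<1/2$, and Cauchy's estimate bounds the rest of the Taylor series at
$x=a$ by
\[
CN(a/R)^N=\theta^{-N}\ee^{o(N)}\omega_Na^N .
\]
This is again $o(\omega_ka^k)$ if $\theta>\ee^{-\eta}$. Altogether
\begin{equation}
h(r^{(k)})-h(r)=K_k(a)-\rho+\sum_{n=k}^{N-1}\kappa_na^n
+o(\omega_ka^k).
\label{hh}
\end{equation}

Now insert (\ref{kappa}). For fixed $l$ we have
$t_{k+l}a^l/t_k=(A\lambda)^l+o(1)$, while (\ref{geo}) bounds this ratio
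by $q_2^l$ in modulus. Since $r_n=0$ for $n>k$,
\[
\sum_{n=k}^{N-1}\kappa_na^n=t_ka^k\left[\frac{\ee^{r_1/A}}{1-A\lambda}
+(2r_1+c)\frac{r_k}{t_k}+o(1)\right].
\]
In convention I the term $K_k(a)-\rho$ vanishes. In convention II it is
$-2cr_ka^k+o(\omega_ka^k)$ by (\ref{diff}), which reverses the sign of
$c$. Between $r$ and $r^{(k)}$ we have $h'=-r^{-2}(1+o(1))$ by
(\ref{geo}), so the left-hand side of (\ref{hh}) is
$(r-r^{(k)})\,r^{-2}(1+o(1))$. In particular
$r-r^{(k)}=O(\omega_ka^{k+2})=O(a^3)$. Therefore
$r=a(1+r_1a+O(a^2))$ and $a^k=r^k\ee^{-\lambda r_1}(1+o(1))$. This
completes the proof of ii/.

For iii/ it is enough, by i/, to examine the positive roots of
(\ref{abar}). With $u_m=\frac{m+1}{m-1}\bar r_ma^m$ that equation reads
\begin{equation}
U\equiv\sum_{m=2}^ku_m=1+a\Big(c\ln a+\frac c2-\rho\Big).
\label{U}
\end{equation}
Let $z=|A|ka$ and fix $0<\theta<1$. For $z\le\theta\ee$, (\ref{rbaras})
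and (\ref{small}) give $U=o(1)$, whereas the right-hand side tends to
one, so there is no root. Suppose next that $z\ge5/2$. Then
$|u_k|=(z/\ee)^k\ee^{o(k)}$, and $|u_{m+1}/u_m|\ge6/5$ for $m\ge k/2$
and large $k$. The sum $V=\sum_{m<k/2}|u_m|$ is $o(1)$ for $z\le4$, by
(\ref{small}) with $N=\lceil k/2\rceil$. For $z\ge4$ it follows that
$V\le(z/4)^{k/2}o(1)=o(|u_k|)$. Summing the upper half of $U$ downwards
from $m=k$, we get, uniformly in $z\ge5/2$,
\begin{equation}
U=u_k\left[\frac{1}{1-1/(Aka)}+o(1)\right]+o(1),
\label{U2}
\end{equation}
where the fraction lies between $5/7$ and $5/3$. For $z\ge\ee/\theta$
and large $k$ this exceeds in modulus the right-hand side of (\ref{U}),
which is $O(1+z^2)$. As $\theta$ was arbitrary, all roots have
$z\to\ee$. At a root $U\to1$, so by (\ref{U2}) $u_k$ is positive and
bounded. Conversely, if $\bar r_k>0$, the difference of the two sides of
(\ref{U}) changes sign and a root exists. By (\ref{rbaras}),
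$\bar r_k>0$ means $At_k<0$. Finally, at a root
$\sum_m|u_m|/(m+1)\le V+O(|u_k|/k)=o(1)$, and hence
\[
r^{(k)}=a\Big(1-\frac{ca}{2}+U-2\sum_{m=2}^k\frac{u_m}{m+1}\Big)
=2a\,(1+o(1)).
\]
This proves iii/.

We can now return to the measure (\ref{Delta}). Call a sequence of
admissible schemes {\it regular} if $r_k/t_k\to0$. By (\ref{ec}) this
means $c_k=o(k\omega_k)$, a mild condition, since even the factorially
divergent ECH $\beta$-function has $c_k=O(\omega_k)$. The ECH is
obviously regular. In the usual picture \cite{Beneke} the $\MS$
$\beta$-function has no renormalons and $r_n=O(\omega_n/n)$ at any fixed
$\mu/Q$. I shall assume accordingly that $\MS$ is regular. For regular
schemes (\ref{law}) becomes, in both conventions,
\begin{equation}
r-r^{(k)}=\frac{t_k\,r^{k+2}}{1-A\lambda}\,
\ee^{\,r_1(1/A-\lambda)}\,(1+o(1)).
\label{reg}
\end{equation}

By (\ref{rbaras}) the PMS scheme of convention I is admissible for a
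suitable $M$, but it is not regular. It obeys (\ref{reg}) all the same,
because $2\bar r_1+c=0$. As a check, making the explicit terms of
(\ref{law}) stationary in $r_k$ and $r_1$ reproduces both $\bar r_1$ and
(\ref{rbaras}).

Any admissible stationary point of convention II, with $a$ as in ii/,
obeys (\ref{reg}) too. To see this, put $v(s)=B_k(as)^{-2}$ and
$J_j=(j-1)\int_0^1s^{j-2}v(s)\,\dd s$. The optimization equations (3.22)
of \cite{S13} for $c_k$ and $c_{k-1}$ state that
\[
P_k'(a)B_k(a)J_k=1,\qquad
P_k'(a)B_k(a)J_{k-1}=1+\Big(2r_1-\frac{k-3}{k-1}\,c\Big)a .
\]
We have seen that $v=1+O(a)$ and $v'=O(a)$. Thus $J_k=1+O(a)$, and
integration by parts gives
$J_{k-1}-J_k=-\int_0^1s^{k-2}(1-s)\,v'(s)\,\dd s=O(a/k^2)$. Dividing the
two equations we obtain $2r_1-c=O(1/k)$, in agreement with the
approximate solution of \cite{PWMR}. The second term in (\ref{law})
again drops out.

Let ``opt'' denote any of these three choices, and let $r_1^{\rm opt}$ be
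$0$ for the ECH, $-c/2$ for the PMS in convention I, and $c/2$ for the
PMS in convention II. From (\ref{reg}) we conclude, under the
assumptions of ii/:
\begin{description}
\item[iv/] {\it If $\MS$ is regular, the measure (\ref{Delta}) at
N$^k$LO and the true error are related by}
\begin{equation}
\frac{\Delta}{r^{(k)}({\rm opt})-r}=
1-\exp\Big[\big(r_1^{\MS}-r_1^{\rm opt}\big)
\Big(\frac1A-\lambda\Big)\Big]+o(1).
\label{cal}
\end{equation}
\item[v/] {\it For any finite set of regular schemes and large $k$, all
the errors $r-r^{(k)}$ have the sign of $t_k$. The true value lies
outside the envelope of these predictions.}
\end{description}
The factor in (\ref{cal}) involves, besides $c$ and $k/\rho$, only the
NLO coefficient and the position of the renormalon. Unless
$r_1^{\MS}=r_1^{\rm opt}$ it stays away from zero, and $\Delta$ divided
by it is an {\bf asymptotically exact} estimate of the error, sign
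included. On the other hand, by v/, adding more regular schemes to an
envelope does not make it enclose the true value at high orders. The
schemes are correlated, a possibility mentioned in \cite{MG}.

To illustrate (\ref{cal}), take $A=-b/2$ and the two quantities
discussed in \cite{Chyla}. For $r_\tau$ we have $r_1^{\MS}=5.202$,
$A=-9/4$ and $c=16/9$. For ${\rm e}^+{\rm e}^-$ annihilation with five
flavours we have $r_1^{\MS}=1.409$, $A=-23/12$ and $c=29/23$. As
$|A|\lambda$ goes from zero towards one, the factor runs through the
following ranges:
\begin{center}
\begin{tabular}{l|ccc}
 & ECH & PMS (I) & PMS (II)\\ \hline
$r_\tau$ & 0.90--0.99 & 0.93--1.00 & 0.85--0.98\\
$r_{{\rm e}^+{\rm e}^-}$ & 0.52--0.77 & 0.65--0.88 & 0.33--0.56
\end{tabular}
\end{center}
For the $\tau$ decay rate the uncorrected measure is thus asymptotically
accurate to 15\% or better. The reason is that $r_1^{\MS}$ is large, so
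that $\MS$ ends up much closer to the true value than the optimized
prediction. For ${\rm e}^+{\rm e}^-$ annihilation the same measure falls
short by up to a factor of three.

To sum up, for a series dominated by one renormalon the RS dependence at
high orders has the universal form (\ref{law}), and the measure
(\ref{Delta}), once divided by the factor (\ref{cal}), gives the true
error. In convention I the stationary RS is unique at every order and is
given by (\ref{rbar}). This last result and the bound following
(\ref{tau}) need no assumption on large orders. The others rest on (A)
and, except for iii/, on (B). Like the regularity of $\MS$, these are
expected but have not been proved in QCD. The results are also
asymptotic: the known orders of $r_\tau$ do not yet show the sign
alternation of the ultraviolet renormalon \cite{BJ}, and the table is not
an error bar for them. In convention II I have not proved that admissible
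stationary points exist, nor excluded induced convergence. The
statements about the ECH hold in both conventions without that
reservation.

\end{document}
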